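\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Noise-induced rhythms on the lattice]{Noise-induced rhythms on the lattice:\\
nearest neighbor networks and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Excitable units that are at rest without noise may fire periodically once they are noisy and coupled. The available proofs of this fact concern mean field interactions. We prove it, for all times, for nearest neighbor interactions on $\Z^d$. Our main model is a network of integrate-and-fire units, in which a spiking unit passes to its neighbors a conserved resource that sets the pace of each unit. For $d\ge3$, every noise intensity and every coupling strength, the law of the network converges to a periodic orbit whose minimal period is the mean interspike interval of an isolated unit. This happens even if the units start independently from their stationary law. At strong coupling the activity approaches a train of synchronous pulses. For $d\le2$ we show that the rhythm is lost, whatever the noise and the coupling, so the critical dimension is the one predicted by Grinstein, Mukamel, Seidin and Bennett. We also give, for every active rotator with nonzero mean drift and additive noise, an explicit nearest neighbor pair potential that produces a periodic law when $d\ge3$.
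\\ \\
2020 \textit{Mathematics Subject Classification: 60K35, 82C22, 82C31, 92B25}
\\ \\
\textit{Keywords: Noise-induced periodicity, Excitable systems, Integrate-and-fire networks, Active rotators, Time-periodic laws, Critical dimension}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rhythms produced by noise}
An excitable unit, for example a neuron below threshold, stays at rest until a large enough perturbation makes it emit a spike. Under noise it spikes at random times and soon forgets its initial state. A population of such units can nevertheless keep time: when they interact, their statistics may oscillate forever with a well defined period. This is called \emph{noise-induced periodicity}. It was observed in active rotator systems by Shinomoto and Kuramoto \cite{SK}, and it has since been found in many models \cite{LGNS}.

The phenomenon is well understood when every unit interacts with all the others. The population then obeys a nonlinear Fokker--Planck equation, and one looks for a limit cycle of this equation. The first rigorous example is due to Scheutzow \cite{Sch}. We refer to \cite{GP} for phase models and to \cite{LP} for units of FitzHugh--Nagumo type.

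With short range interactions there is no closed equation, and the noise is not averaged out by a large number of neighbors. Moreover no force restores the phase of an oscillation, so distant regions may drift apart. In \cite{BGHJM,GMSB} the local phase is compared to the height of a growing interface, which leads to the prediction that a rhythm can persist on $\Z^d$ for $d\ge3$, but not for $d\le2$. Simulations agree with this picture, see for example \cite{WVKL}.

\subsection{A lattice of integrate-and-fire units}
We place a noisy integrate-and-fire unit at each $x\in\Z^d$. Its potential $V_x$ diffuses until it hits a threshold. The unit then goes through a spike, after which the potential is reset. The unit also holds an amount $a_x\ge0$ of a resource, and all of its internal evolution, spike included, runs at speed $a_x$. During a spike the resource leaks to the neighbors. In differential form
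\begin{equation}\label{eq:sde}
\begin{split}
\dd V_x&=a_x f(V_x)\dd t+\sigma\sqrt{a_x}\dd B_x\qquad\text{between spikes},\\
\dot a_x&=K\sum_{y\sim x}\big(a_y\ind_{\{y\text{ is spiking}\}}-a_x\ind_{\{x\text{ is spiking}\}}\big),\qquad a_x(0)=1,
\end{split}
\end{equation}
where the $B_x$ are independent Brownian motions and $\sigma,K>0$. The unit is excitable if $f$ has a stable zero between the reset value and the threshold. In that case, for $\sigma=0$, each unit spikes at most once. Conservative pulse couplings are familiar in lattice neural models \cite{HH}, and control of a clock rate through differences of tick counts is used to synchronize computer networks \cite{LCIS}. The coupling in \eqref{eq:sde} has both features.

We address two questions.
\begin{itemize}
\item Can noise make a nearest neighbor system of excitable units oscillate for all times?
\item If so, is the border between persistence and loss of the rhythm located between $d=2$ and $d=3$?
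\end{itemize}

To our knowledge neither question had a rigorous answer. The closest result is due to Maes and Shlosman \cite{MS}, who show that the low temperature XY model on $\Z^3$ has periodic laws when all spins are driven at the same constant speed. There the units turn also without noise, and the dynamics is reversible in a rotating frame. Jahnel and K\"ulske \cite{JKu} for $d\ge3$, and Jahnel and K\"oppl \cite{JKo2} for $d\le2$, discretize rotating XY states to obtain particle systems with finitely many local states and periodic laws. Their rates have infinite range. On the negative side, periodic laws are excluded for finite state, finite range systems on $\Z$ \cite{Mou,RV}, and for reversible short range particle systems on $\Z^2$ \cite{JKo1}. The network \eqref{eq:sde} is neither reversible nor invariant under a rotation of the state of the units.

\subsection{An informal account of the results and of the method}
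Let $\tau$ be the mean interspike interval of an isolated unit. We prove the following.
\begin{enumerate}
\item If $d\ge3$, then for every $f$, $\sigma$ and $K$ the law of \eqref{eq:sde} approaches a periodic orbit of minimal period $\tau$ (Theorems~\ref{th:orbit} and~\ref{th:law}). For large $K$, units that start outside a spike end up firing almost simultaneously (Theorem~\ref{th:strong}).
\item If $d\le2$, then for every $f$, $\sigma$ and $K$ the observables that carry this rhythm become asymptotically invariant under time shifts (Theorem~\ref{th:low}).
\item In $d\ge3$ noise-induced periodicity occurs also for active rotators with additive noise and no conserved quantity, for a suitable pair potential (Theorem~\ref{th:rot}).
\end{enumerate}
Both couplings have a special structure. The one in \eqref{eq:sde} is conservative and needs no tuning, while the one in (3) is built from $f$ and $\sigma$. We do not treat excitable rotators with the plain sine coupling, for which the lattice problem remains open.

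The approach to \eqref{eq:sde} is to sample the whole life of each unit in advance. The network then becomes a deterministic equation of porous medium type for the internal times of the units. Such equations preserve order and contract in $L^1$ \cite{CT}, and they also contract in $H^{-1}$ \cite{Bre}. A delay at one site has finite $H^{-1}$ norm exactly when $d\ge3$. By the Efron--Stein inequality \cite{ES} this bounds the fluctuations of the spike counts, as for Hammersley's linear harness \cite{Ham}. We obtain an invariant circle of laws, parametrized by the spatial average of the internal times, and this average moves at unit speed. That the circle attracts follows from a coupling and energy argument, in the spirit of \cite{FS}. For $d\le2$ we delay the whole network by a perturbation of the noise which is small in total variation. Perturbations of this kind are used for Mermin--Wagner theorems \cite{Pfi} and for lower bounds on fluctuations \cite{NP,Cha}. Here the perturbation has to be adapted to the evolution.

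\section{The model and the main results}

\subsection{On the isolated unit}
Fix $V_-<V_R<V_F$, a smooth function $f$ on $[V_-,V_F]$ and $\sigma>0$. While the unit is \emph{silent}, its potential solves $\dd V=f(V)\dd u+\sigma\dd B$, with reflection at $V_-$. When $V$ hits $V_F$ the unit \emph{spikes} for one unit of time, during which it emits charge at rate one. Then it restarts from $V_R$. The state space is the interval $[V_-,V_F]$ with an arc of length one attached, running from $V_F$ to $V_R$. On this space the state $X(u)$ is a Feller process with continuous paths. The \emph{spike phase} $\phi(X)\in\R/\Z$ is the position along the arc, and it is $0$ for a silent unit.

A \emph{cycle} is a silence started at $V_R$, of duration $\xi$, followed by a spike. Its length is $L=\xi+1$, and $\tau:=\E L$. The following facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:unit}
The hitting time of $V_F$ has an exponential moment, uniformly in the starting point. There is $C$ such that
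\begin{equation}\label{eq:resid}
\E(\xi-u)^+\le C\,\P(\xi>u)\qquad\text{for all }u\ge0,
\end{equation}
and such that the density $p_\eta$ of $(1+\eta)L$ satisfies
\begin{equation}\label{eq:hell}
1-\int\sqrt{p_\eta p_0}\le C\eta^2\qquad\text{for all }\eta\in[0,1].
\end{equation}
\end{lemma}

\subsection{The network}
Take independent isolated units $X_x$, $x\in\Z^d$, whose initial states have a common law. Let $R_x\ge0$ be the time that unit $x$ needs to complete the cycle in progress. We put the origin of its \emph{internal time} at the end of this cycle, so $X_x$ is defined on $[-R_x,\infty)$. The next cycles have lengths $L_{x,k}=\xi_{x,k}+1$, $k\ge1$. It is convenient to add fictitious cycles with $k\le0$, in such a way that all cycles are IID and independent of the initial ones. Define $T_{x,k}$ by $T_{x,0}=0$ and $T_{x,k}-T_{x,k-1}=L_{x,k}$, and set
\begin{equation}
S_x(u):=k-\min(T_{x,k}-u,1)\qquad\text{for }u\in[T_{x,k-1},T_{x,k}].
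\end{equation}
This function is nondecreasing and $1$-Lipschitz, and $S_x(0)=0$. Put
\[
\bar S_x:=\max(S_x,-1),\qquad b_x:=\bar S_x(-R_x)=-\min(R_x,1).
\]
Then $\bar S_x(u)-b_x$ is the charge emitted up to internal time $u$, and $\phi(X_x(u))=\bar S_x(u)$ modulo $1$.

Let $\Delta z_x=\sum_{y\sim x}(z_y-z_x)$, and write $\bar S(s)$ for the field $(\bar S_x(s_x))_x$. The internal times $s_x(t)$ are defined by
\begin{equation}\label{eq:main}
\dot s=1+K\Delta N,\qquad N:=\bar S(s)-b,\qquad s(0)=-R,
\end{equation}
and the state of the network is
\[
Z_t:=\big(X_x(s_x(t)),\,a_x(t)\big)_{x\in\Z^d},\qquad a:=\dot s.
\]
We will see in Section~\ref{sec:pert} that \eqref{eq:main} is well posed and that $a\ge0$. Since $\dot N_x=a_x\ind_{\{x\text{ is spiking}\}}$, this is the random time change formulation of \eqref{eq:sde}, cf.\ \cite[Ch.~6]{EK}. Other initial speeds are obtained by replacing the $1$ in \eqref{eq:main} with $a(0)$.

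By uniqueness for \eqref{eq:main}, $s_x(t)$ is a stopping time for $X_x$ when the paths of the other units are given. The strong Markov property, applied to one site after another, then gives:
\begin{equation}\label{eq:markov}
\parbox{0.84\textwidth}{given the history up to time $t$, the paths $X_x(s_x(t)+\cdot)$ are those of independent isolated units started from the current states.}
\end{equation}
So $Z$ is a time homogeneous Markov process.

At large times the initial cycle is forgotten, and the relevant equation is
\begin{equation}\label{eq:full}
\dot s=1+K\Delta\big(S(s)-b\big).
\end{equation}
It depends on $\omega:=(L,b)$. We write $T_k=(T_{x,k})_x$, and $\vartheta\omega$ for the result of replacing each $L_{x,k}$ by $L_{x,k+1}$. For $d\ge3$ we let $G=(-\Delta)^{-1}$ be the Green function.

\begin{theorem}\label{th:orbit}
Let $d\ge3$ and $K>0$. Equation \eqref{eq:full} has a solution $s^*(t)=s^*(t;\omega)$, $t\ge0$, which is a translation covariant measurable function of $\omega$, is nondecreasing in $t$, and satisfies
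\begin{equation}\label{eq:per}
\E s^*_x(t)=t,\qquad s^*(t+\tau;\omega)=T_1+s^*(t;\vartheta\omega).
\end{equation}
With $\varrho:=\E R_0$, the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\E\,|s_x(t+\varrho)-s^*_x(t)|=0.
\end{equation}
If all units are initially silent, then moreover
\begin{equation}\label{eq:varstar}
\frac1\tau\int_0^\tau\Var S_0(s^*_0(t))\dd t\le\frac{G(0)\Var\xi}{2K}.
\end{equation}
\end{theorem}

The next statement says that this periodicity is visible in the law of the network.

\begin{theorem}\label{th:law}
Let $d\ge3$ and $K>0$. For every $t\ge0$ the law of $Z_{t+\varrho+n\tau}$ converges weakly, as $n\to\infty$, to a translation ergodic law $\nu_t$. The Markov evolution over a time $h$ maps $\nu_t$ to $\nu_{t+h}$, and $\nu_{t+\tau}=\nu_t$. Assume that the law of the initial spike phase is not invariant under any nontrivial rotation of $\R/\Z$. Then $t\mapsto\nu_t$ is not constant and its minimal period is $\tau$. The same is true for the marginal of $\nu_t$ on the speeds and the spike phases.
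\end{theorem}

The assumption holds if all units start silent. It holds also if they start from the stationary law of the isolated unit, because the spike phase then has exactly one atom. So the rhythm appears even from a completely asynchronous state.

In low dimension the situation is the opposite one.

\begin{theorem}\label{th:low}
Let $d\le2$ and $K>0$. For every $h>0$ and every bounded Lipschitz function $F$ of finitely many coordinates,
\[
\lim_{t\to\infty}\big(\E F(N(t+h),b)-\E F(N(t),b)\big)=0 .
\]
\end{theorem}

The speeds are $1+K\Delta N$ and the spike phases are $N+b$ modulo $1$. Hence the joint law that oscillates in Theorem~\ref{th:law} cannot approach a nonconstant periodic orbit when $d\le2$.

\begin{rem}
In place of Lemma~\ref{lem:unit}, the proofs for $d\ge3$ use only $\E\xi^2<\infty$ and $\E R_0^3<\infty$. Under these conditions one may take $V_-=-\infty$. This includes the leaky integrate-and-fire unit, and the active rotator $f(V)=1-\alpha\sin V$ that spikes at each new turn.
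\end{rem}

\section{Dynamics on the periodic orbit: two explicit cases}

\subsection{The network at strong coupling}
Theorem~\ref{th:law} gives no lower bound on the amplitude of the oscillation. For large $K$ we can identify the whole waveform. Let $\Sigma$ be the function $S_0$ of a unit whose cycles all have length $\tau$. It is constant on $[0,\tau-1]$, it has slope one on $[\tau-1,\tau]$, and $\Sigma(t+\tau)=\Sigma(t)+1$.

\begin{theorem}\label{th:strong}
Let $d\ge3$ and let all units be initially silent. There is $C$, depending only on $d$ and on the law of $\xi$, such that for $K\ge1$
\[
\sup_{t\ge0}\E\,\big|S_0(s^*_0(t))-\Sigma(t)\big|\le CK^{-1/5}.
\]
\end{theorem}

Thus almost all the charge is emitted in windows of length one that are common to all units, however irregular an isolated unit may be.

We need to convert internal times into charges. We drop the index $x$ and set
\[
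M_n:=\sup_{j\ge1}\frac{T_{n+j}-T_{n-j}}{j}.
\]
The law of $M_n$ does not depend on $n$, and $M_n\in L^2$ by the maximal ergodic inequality. If $|S(u')-n|\le1$, then for every $u$
\begin{equation}\label{eq:M}
|u-u'|\le M_n\big(|S(u)-n|+2\big),
\end{equation}
because both points lie in $(T_{n-j},T_{n+j})$ for $j=\lfloor|S(u)-n|\rfloor+2$.

\begin{lemma}\label{lem:mean}
Let $u$ be an integrable random variable, possibly dependent on $S$, and suppose that $\varsigma^2:=\Var S(u)$ is finite. Then
\[
|\E S(u)-\Sigma(\E u)|\le C(\varsigma^{1/2}+\varsigma),
\]
where $C$ depends only on the law of $\xi$.
\end{lemma}

\begin{proof}
Let $m=\E S(u)$, and take $\delta\in(0,1]$ such that $y:=m-\delta\notin\Z$. The equation $S(u_y)=y$ has the unique solution $u_y=T_{\lceil y\rceil}-(\lceil y\rceil-y)$, and $\Sigma(\E u_y)=y$. If $S(u)\ge y$ then $u\ge u_y$. Otherwise $|S(u)-m|\ge\delta$, and \eqref{eq:M} with $n=\lfloor y\rfloor$ gives
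\[
u_y-u\le M_n(|S(u)-m|+4)\le5M_n|S(u)-m|/\delta .
\]
Hence $\E u_y\le\E u+C\varsigma/\delta$. Applying $\Sigma$ we get $m\le\Sigma(\E u)+\delta+C\varsigma/\delta$. The lower bound is obtained in the same way with $y=m+\delta$. It remains to optimize in $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Call $D(t)$ the expectation in the statement. By \eqref{eq:per} and the monotonicity of $s^*$, the function $D$ is $\tau$-periodic and $2$-Lipschitz. By \eqref{eq:varstar}, each interval of length $\delta\le1$ contains a time at which $\varsigma^2=\Var S_0(s_0^*(t))\le C/(K\delta)$. At such a time $D\le C(\varsigma^{1/2}+\varsigma)$ by Lemma~\ref{lem:mean}. Choose $\delta=K^{-1/5}$.
\end{proof}

\subsection{Active rotators with additive noise}
We now leave \eqref{eq:sde} for a moment, to show that a conservation law is not necessary for the phenomenon. Let $f$ be smooth on $\R/2\pi\Z$ with $\int f\neq0$, and let $q>0$ be the invariant density of $\dd\theta=f(\theta)\dd t+\sigma\dd B$. The flux
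\[
J:=fq-\tfrac{\sigma^2}2q'
\]
is constant, and it is not zero since $J\int q^{-1}=\int f$. The mean duration of a turn is $1/|J|$. We use the coordinate $\psi(\theta):=2\pi\int_0^\theta q$, in which the invariant law is uniform (the effective phase of \cite{SP}), and the pair potential
\[
U(\theta,\theta'):=-K\cos\big(\psi(\theta)-\psi(\theta')\big).
\]

\begin{theorem}\label{th:rot}
For $d\ge3$ there is $\beta_d<\infty$ such that, if $2K/\sigma^2>\beta_d$, the system
\begin{equation}\label{eq:rot}
\dd\theta_x=\Big(f(\theta_x)-\sum_{y\sim x}\partial_1U(\theta_x,\theta_y)\Big)\dd t+\sigma\dd B_x,\qquad x\in\Z^d,
\end{equation}
has a translation invariant periodic law of minimal period $1/|J|$. Under this law $\E e^{i\psi(\theta_x(t))}=m\,e^{2\pi iJt}$ with $m\neq0$.
\end{theorem}

Suppose that $f(\theta_*)=0>f'(\theta_*)$, as happens for $f=1-\alpha\sin\theta$ with $\alpha>1$. If the Brownian term is removed from \eqref{eq:rot}, then $\theta\equiv\theta_*$ is an exponentially stable rest state, since the linearization there is $f'(\theta_*)+K\psi'(\theta_*)^2\Delta$. For constant $f$ we recover the example of \cite{MS}.

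\begin{proof}
Write $\psi_x=\psi(\theta_x)$ and define $g$ by $g(\psi(\theta))=\psi'(\theta)^2$, so that $g'(\psi(\theta))=2\psi''(\theta)$. The definition of $J$ gives $f\psi'+\frac{\sigma^2}2\psi''=2\pi J+\sigma^2\psi''$. By It\^o's formula, the generator in the variables $\psi_x$ is
\[
\cL=2\pi J\sum_x\partial_x+\frac{\sigma^2}2\sum_xe^{H}\partial_x\big(g(\psi_x)e^{-H}\partial_x\big),
\qquad H:=-\frac{2K}{\sigma^2}\sum_{\{x,y\}:\,x\sim y}\cos(\psi_x-\psi_y).
\]
By \cite{FSS}, for $d\ge3$ and $2K/\sigma^2$ large, the XY Hamiltonian $H$ has a translation invariant Gibbs measure $\mu_0$ with $m:=\mu_0(e^{i\psi_0})\ne0$. Let $\mu_t$ be its image under the rotation of all the $\psi_x$ by $2\pi Jt$. Each $\mu_t$ is a Gibbs measure for $H$, so it annihilates the second sum in $\cL$ by integration by parts. Therefore $\frac{\dd}{\dd t}\mu_t(F)=\mu_t(\cL F)$ for every smooth local $F$.

It remains to identify $\mu_t$ with the law of the solution. Let $P^\Lambda$ and $\cL^\Lambda$ be the semigroup and the generator obtained by freezing the angles outside a large box $\Lambda$. Then
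\[
\mu_t(F)-\mu_0(P^\Lambda_tF)=\int_0^t\mu_u\big((\cL-\cL^\Lambda)P^\Lambda_{t-u}F\big)\dd u .
\]
In \eqref{eq:rot} the noise is additive and the drift is smooth and of range one. Gronwall's lemma for the variation equations thus bounds the first two derivatives of $P^\Lambda_{t-u}F$ with respect to $\theta_y$ by $C_{t,F}e^{-|y|}$, uniformly in $\Lambda$. So the right-hand side vanishes as $\Lambda\uparrow\Z^d$, while $P_t^\Lambda F$ converges to the evolution of $F$ under \eqref{eq:rot}.
\end{proof}

\section{Perturbation estimates}\label{sec:pert}

From now on $|x|$ is the sup norm on $\Z^d$, and a random field is called \emph{stationary} if its law is translation invariant. An integrable stationary field $z$ has an almost sure spatial average $\langle z\rangle$. Constants $C$ may depend on the parameters of the model.

\subsection{Comparison of solutions}
Equations \eqref{eq:main} and \eqref{eq:full} are globally Lipschitz ODEs in
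\[
\cB:=\Big\{z:\ \sum_xe^{-|x|}|z_x|<\infty\Big\},
\]
a space that contains every integrable stationary field almost surely. Solutions depend continuously on the initial condition. They depend continuously also on $\omega$, for coordinatewise convergence, by $|S_x(u)|\le|u|$, dominated convergence and Gronwall's lemma.

Suppose that $A_x(t,\cdot)$ is nondecreasing and $1$-Lipschitz, and that $\dot z=e+K\Delta A(t,z)$ and $\dot z'=e'+K\Delta A(t,z')$. Then $w=z-z'$ solves
\begin{equation}\label{eq:lin}
\dot w=K\Delta(cw)+e-e',\qquad0\le c_x(t)\le1,
\end{equation}
where $cw=A(t,z)-A(t,z')$. The homogeneous part of \eqref{eq:lin} is the forward equation of a walk that jumps from $x$ to each neighbor at rate $Kc_x(t)$. It preserves positivity and total mass. If all the fields are jointly stationary and integrable, it follows that
\begin{equation}\label{eq:L1}
\E w_0(t)^\pm\le\E w_0(0)^\pm+\int_0^t\E(e_0-e'_0)^\pm\dd u .
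\end{equation}

Take $z'$ constant in time and equal to $z(0)$. We see that a solution of \eqref{eq:main} or \eqref{eq:full} with nonnegative initial speeds satisfies $z(h)\ge z(0)$. By positivity again, $z(t+h)\ge z(t)$ for all $t$, so the speeds stay nonnegative. For \eqref{eq:main} we also have
\begin{equation}\label{eq:apriori}
0\le N_x(t)\le s_x(t)-s_x(0)\le Ce^{Ct},\qquad\E a_x(t)=1,
\end{equation}
by Gronwall's lemma in $\ell^\infty$, and because the Laplacian of a stationary field has mean zero.

For $k\ge1$, the cycle $(y,k)$ starts at time
\[
t_{y,k}:=\inf\{t:\ s_y(t)\ge T_{y,k-1}\}=\inf\{t:\ N_y(t)+b_y\ge k-1\}\in[0,\infty].
\]

\begin{lemma}\label{lem:one}
Add $\gamma\ge0$ to a single $L_{y,k}$, $k\ge1$, and let $\tilde s$, $\tilde N$ be the new solution of \eqref{eq:main}. Then $t_{y,k}$ does not change, and $\tilde N=N$ up to this time. Afterwards $N-\tilde N=cw$, where
\[
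\dot w=K\Delta(cw),\qquad0\le c\le1,\qquad w(t_{y,k})=\gamma\delta_y .
\]
In particular, for $t\ge t_{y,k}$ and $\beta\in[0,1]$,
\begin{equation}\label{eq:speed}
0\le N_x(t)-\tilde N_x(t)\le\gamma\exp\big(-\beta|x-y|+2K\beta^2(t-t_{y,k})\big).
\end{equation}
\end{lemma}

\begin{proof}
The old function $\bar S_y$ and the new one $\tilde S_y$ agree on $(-\infty,T_{y,k-1}]$, which gives the first claim. For $u\ge T_{y,k-1}$ we have $\bar S_y(u)=\tilde S_y(u+\gamma)$. So, after time $t_{y,k}$, the field $s+\gamma\delta_y$ solves the new equation, and we apply \eqref{eq:lin} to $w=s+\gamma\delta_y-\tilde s\ge0$. Finally, for each coordinate $i$, the sum $\sum_xe^{\pm\beta(x_i-y_i)}w_x$ grows at exponential rate at most $2K(\cosh\beta-1)\le2K\beta^2$.
\end{proof}

\subsection{Fluctuations of the emitted charge}

\begin{lemma}\label{lem:var}
Let $d\ge3$. Then for all $t\ge1$
\begin{equation}\label{eq:ces}
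\frac1t\int_0^t\E\big(S_0(s_0(u))-u/\tau\big)^2\dd u\le C .
\end{equation}
If all units are initially silent, then
\begin{equation}\label{eq:cesK}
\limsup_{t\to\infty}\frac1t\int_0^t\Var N_0(u)\dd u\le\frac{G(0)\Var\xi}{2K}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\cV(u):=\Var N_0(u)$, which is locally bounded by \eqref{eq:apriori}. We have $|S_0(s_0)-N_0|\le1+R_0$, $\E s_0(u)=u-\varrho$ and $|\Sigma(u)-u/\tau|\le1$. So Lemma~\ref{lem:mean}, and then \eqref{eq:M}, give
\begin{equation}\label{eq:conv1}
\big\|S_0(s_0(u))-u/\tau\big\|_{L^2}+\E\big|s_0(u)-T_{0,\lfloor u/\tau\rfloor}\big|\le C\big(1+\cV(u)^{1/2}\big).
\end{equation}

For $k\ge1$ let $N^{k}$ be the solution obtained by resampling $L_{0,k}$, and let $N^{0}$ be the one obtained by resampling $R_0$. The Efron--Stein inequality and translation invariance give
\begin{equation}\label{eq:ES}
\cV(u)\le\frac12\sum_{k\ge0}\E\,\|N(u)-N^{k}(u)\|_{\ell^2}^2 .
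\end{equation}
We bound each term by the identity
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}(w,Gw)=-2K(w,W)\qquad\text{if }\ \dot w=K\Delta W\text{ in }\ell^1,
\end{equation}
where $(\cdot,\cdot)$ is the scalar product of $\ell^2$. We also use $(w,Gw)\ge0$ and $\|cw\|_{\ell^2}^2\le(w,cw)$.

For $k\ge1$ apply Lemma~\ref{lem:one}, with $\gamma$ the absolute difference of the two values of $L_{0,k}$. Then \eqref{eq:energy} yields
\[
\int_0^t\|N-N^k\|_{\ell^2}^2\dd u\le\frac{G(0)}{2K}\,\gamma^2\,\ind_{\{t_{0,k}\le t\}}.
\]
Here $\gamma$ is independent of $t_{0,k}$, and $\E\gamma^2=2\Var\xi$. Moreover $\sum_{k\ge1}\P(t_{0,k}\le t)\le1+\E N_0(t)\le1+t$. So the terms $k\ge1$ of \eqref{eq:ES} contribute to $\int_0^t\cV$ at most
\begin{equation}\label{eq:k1}
(1+t)\,\frac{G(0)\Var\xi}{2K}.
\end{equation}

For $k=0$ let $w$ be the difference of the two solutions. Then $w(0)=\gamma\delta_0$ with $\E\gamma^2=2\Var R_0$, and $W=N-N^0=cw-\gamma'\delta_0$, where $\gamma'\in[-1,1]$ is the change in $b_0$. Now \eqref{eq:energy} gives
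\[
\int_0^t\|W\|_{\ell^2}^2\dd u\le\frac{G(0)\gamma^2}{K}+2|\gamma'|\int_0^t\big(1+|w_0|\big)\dd u .
\]
If all units start silent, then $\gamma'=0$ and \eqref{eq:cesK} follows. In general the two solutions share the variables $T_{0,n}$, so $\E|w_0(u)|\le C(1+\cV(u)^{1/2})$ by \eqref{eq:conv1}. Together with \eqref{eq:k1} this gives
\[
\int_0^t\cV\le C(1+t)+C\int_0^t\cV^{1/2}.
\]
Hence $\int_0^t\cV\le C(1+t)$, and \eqref{eq:ces} follows from \eqref{eq:conv1}.
\end{proof}

We record two consequences for $d\ge3$. First, $S_0(s_0(n\tau))$ lies between the values of $S_0(s_0(\cdot))$ in the preceding and in the following period. So \eqref{eq:ces} bounds the Ces\`aro means of $\E(S_0(s_0(n\tau))-n)^2$, and by \eqref{eq:M}
\begin{equation}\label{eq:tight}
\sup_{j\ge1}\frac1j\sum_{n=1}^j\E\,|s_0(n\tau)-T_{0,n}|<\infty .
\end{equation}
Second, the event $\{s_0(t)<0\}$ decreases in $t$. Chebyshev's inequality averaged over $[t/2,t]$ therefore gives $\P(s_0(t)<0)\le Ct^{-2}$. Since $0\le(\bar S_0-S_0)(s_0(t))\le R_0\ind_{\{s_0(t)<0\}}$, H\"older's inequality gives
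\begin{equation}\label{eq:source}
\E\,(\bar S_0-S_0)(s_0(t))\le Ct^{-4/3}.
\end{equation}
So $s$ solves \eqref{eq:full} up to a source whose $L^1$ norm is integrable at infinity.

\section{On the existence and the stability of the periodic orbit}

In this section $d\ge3$. Let $\Phi_t=\Phi^\omega_t$ be the flow of \eqref{eq:full}, and define the period map
\[
\Theta(\omega,z):=(\vartheta\omega,\ \Phi_\tau z-T_1).
\]
The function $S$ associated with $\vartheta\omega$ is $S(T_1+\cdot)-1$, and $\Delta$ kills constants. Hence $\Theta^n(\omega,z)=(\vartheta^n\omega,\Phi_{n\tau}z-T_n)$. We regard $z$, $b$ and each $L_{\cdot,k}$ as elements of $\cB$. Then $\Theta$ is a continuous map of a Polish product space.

\begin{lemma}\label{lem:inv}
There is a law $Q$ for $(\omega,z)$, invariant under $\Theta$ and under translations, such that $\omega$ has its original law, $z_0$ is integrable, the speeds $1+K\Delta(S(z)-b)$ are nonnegative and $\langle z\rangle=0$ almost surely.
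\end{lemma}

\begin{proof}
Put $Y_n:=(\vartheta^n\omega,s(n\tau)-T_n)$. Balls of the $\ell^1$ space with weight $e^{-|x|/2}$ are compact in $\cB$. So the Ces\`aro means of the laws of $Y_n$ are tight by \eqref{eq:tight}. Let $Q'$ be a limit point. By \eqref{eq:L1} and \eqref{eq:source}, the distance between $Y_{n+1}$ and $\Theta Y_n$ tends to zero in probability. Thus $Q'$ is $\Theta$-invariant. Integrability follows from Fatou's lemma, and the sign of the speeds from $a\ge0$ and \eqref{eq:source}. So $Q'$ has all the required properties, except possibly the last one.

The spatial average of a Laplacian vanishes, so $\langle\Phi_tz\rangle=\langle z\rangle+t$. Since $\langle T_1\rangle=\tau$, the variable $\langle z\rangle$ is $\Theta$-invariant. Choose $n$ such that $\{|\langle z\rangle|\le n\tau\}$ has positive probability, and condition $Q'$ on this event. Both invariances are preserved. The law of $\omega$ is preserved too, because it is ergodic and the event is translation invariant. Let $Q$ be the image of the conditioned law under
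\[
(\omega,z)\mapsto\big(\vartheta^n\omega,\ \Phi_{n\tau-\langle z\rangle}z-T_n\big).
\]
This map commutes with $\Theta$ and with translations. It preserves integrability and the sign of the speeds, and it sets the spatial average to zero.
\end{proof}

Let $(\omega,s^*(0))$ have law $Q$, and put $s^*(t):=\Phi_ts^*(0)$. Then $s^*_x(t)$ is nondecreasing. It tends to infinity, because the law of $s_x^*(n\tau)-T_{x,n}$ does not depend on $n$. The next lemma says that $s^*$ attracts every stationary field with the same spatial average.

\begin{lemma}\label{lem:attr}
Let $t_0\ge0$, and let $z$ be an integrable field, jointly stationary with $(\omega,s^*(0))$, such that $\langle z\rangle=t_0$. Then $w(t):=\Phi_{t-t_0}z-s^*(t)$ satisfies $\E|w_0(t)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, every integrable stationary field $\zeta$ satisfies
\begin{equation}\label{eq:met}
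\zeta-\langle\zeta\rangle=\lim_{\lambda\searrow0}-\Delta(\lambda-\Delta)^{-1}\zeta\qquad\text{in }L^1 .
\end{equation}
After a truncation, $w(t_0)$ is therefore an $L^1$ limit of fields $\Delta\chi$ with $\chi$ bounded and stationary. In view of \eqref{eq:L1} we may assume that $w(t_0)=\Delta\chi$.

Put $W:=S(s^*+w)-S(s^*)$ and $v(t):=\chi+K\int_{t_0}^tW$. These fields are bounded on bounded time intervals, and $w=\Delta v$. By stationarity $\E[-v_0\Delta v_0]\ge0$ and
\[
\frac{\dd}{\dd t}\E[-v_0\Delta v_0]=-2K\,\E[w_0W_0]\le-2K\,\E W_0^2 .
\]
Hence
\begin{equation}\label{eq:W2}
\int_{t_0}^\infty\E W_0^2\dd t<\infty .
\end{equation}

We deduce that $w_0(n\tau)\to0$ in probability. Fix $\delta>0$ and an integer $j\ge1$. Let $I_n=[n\tau,(n+j)\tau]$ and
\[
D_n:=\int_{I_n}\min_\pm\big|S_0(s^*_0(t)\pm\delta)-S_0(s^*_0(t))\big|\dd t .
\]
The law of $D_n$ does not depend on $n$. Suppose that $|w_0(n\tau)|>2\delta$. Then either $K\int_{I_n}|\Delta W_0|>\delta$, or $|w_0|\ge\delta$ throughout $I_n$, in which case $\int_{I_n}|W_0|\ge D_n$. By \eqref{eq:W2} both integrals tend to zero in probability. So
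\[
\limsup_{n\to\infty}\P(|w_0(n\tau)|>2\delta)\le\P(D_0=0).
\]
Now $D_0>0$ if $s_0^*$ visits the interior of a spike before time $j\tau$. Thus the right-hand side vanishes as $j\to\infty$.

To obtain convergence in $L^1$, write for $h>0$
\[
w_0(n\tau)^+\le\big((\Phi_{n\tau-t_0}z)_0-s^*_0(n\tau+h)\big)^++\big(s^*_0(n\tau+h)-s^*_0(n\tau)\big).
\]
By \eqref{eq:L1}, the first term has mean at most $\E(z_0-s_0^*(t_0+h))^+$, which tends to zero as $h\to\infty$. The second term is integrable, with a law that does not depend on $n$. So the variables $w_0(n\tau)^+$ are uniformly integrable. Since $\E w_0=0$, we get $\E|w_0(n\tau)|=2\E w_0(n\tau)^+\to0$. Finally, $\E|w_0(t)|$ is nonincreasing by \eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orbit}]
Apply Lemma~\ref{lem:attr} with $z=0$ and $t_0=0$. The pair $(\vartheta^n\omega,s^*(n\tau)-T_n)$ has law $Q$. At each site, its second component is within $o(1)$ in $L^1$ of $\Phi_{n\tau}0-T_n$, which is a function of the first component. Hence $s^*(0)$ is a measurable function of $\omega$. The two invariances of $Q$ now give translation covariance and \eqref{eq:per}.

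The field $z=s(t_0+\varrho)$ is a covariant function of IID variables and has mean $t_0$, so $\langle z\rangle=t_0$. By Lemma~\ref{lem:attr}, \eqref{eq:L1} and \eqref{eq:source},
\[
\limsup_{t\to\infty}\E\,|s_0(t+\varrho)-s^*_0(t)|\le C\int_{t_0}^\infty t^{-4/3}\dd t .
\]
Letting $t_0\to\infty$ we obtain \eqref{eq:conv}. If all units start silent, then $b\equiv-1$, and $N_0(t+\varrho+n\tau)-n-1$ converges in law to $S_0(s^*_0(t))$. So \eqref{eq:varstar} follows from \eqref{eq:cesK} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
Let $X_x^*$ be the path on $\R$ made of the cycles $(x,k)$, $k\in\Z$. It coincides with $X_x$ on $[0,\infty)$. Let $\nu_t$ be the law of $(X^*_x(s^*_x(t)),\dot s^*_x(t))_x$. It is a factor of an IID field, hence ergodic, and it is $\tau$-periodic by \eqref{eq:per}.

By \eqref{eq:conv}, \eqref{eq:source} and the continuity of the paths, $Z_{t+\varrho+n\tau}$ converges in law to $\nu_t$, jointly with the future paths of the units. The isolated unit is Feller, so the conditional law of these paths given the current state, described in \eqref{eq:markov}, passes to the limit. Since $s^*$ solves \eqref{eq:full}, the Markov evolution maps $\nu_t$ to $\nu_{t+h}$.

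Now set $\zeta:=S(s^*(t))-b$ and $m(t):=\E\zeta_0$. The speeds are $1+K\Delta\zeta$. By \eqref{eq:met}, the field $\zeta-m(t)$ can therefore be recovered from the speeds. For two given times the same formula can be used, by taking the limit almost surely along a common sequence of values of $\lambda$. The spike phases are $\zeta+b$ modulo $1$. Taking the difference, we see that the speeds and the spike phases determine
\[
b_x+m(t)\pmod1,\qquad x\in\Z^d .
\]
The empirical distribution of these numbers is the law of the initial spike phase, rotated by $m(t)$. By assumption it determines $m(t)$ modulo $1$. So the marginals at times $t$ and $t'$ are mutually singular unless $m(t')-m(t)\in\Z$.

The function $m$ is continuous and nondecreasing, and $m(t+\tau)=m(t)+1$. If $\tau'>0$ is a period of the marginal, then $m(t+\tau')-m(t)$ is an integer that does not depend on $t$. Comparing growth rates, this integer is $\tau'/\tau$. Hence $\tau'\ge\tau$.
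\end{proof}

\section{On the loss of the rhythm in low dimension}

In this section $d\le2$ and we prove Theorem~\ref{th:low}. Fix $h>0$; constants may now depend on $h$. Take a large integer $n$ and a final time $t_*>n$, and define
\[
\eta(t):=\frac{\gep}{u\log u}\,\ind_{[3,n]}(u),\qquad u=t_*-t,\qquad\gep:=\frac h{\log\log n-\log\log3}.
\]
Then $\int\eta=h$ and $\eta\le\gep$, and we assume $\gep\le1$. Set $\ell(u):=(4K+6)\sqrt{u\log u}$. Using the starting times of the unperturbed solution, put $\eta_{y,k}:=\eta(t_{y,k})$ and define, for $k\ge1$,
\[
L'_{y,k}:=(1+\eta_{y,k})L_{y,k},\qquad
L''_{y,k}:=\begin{cases}L'_{y,k}&\text{if }\eta_{y,k}>0\text{ and }|y|\le\ell(t_*-t_{y,k}),\\ L_{y,k}&\text{otherwise.}\end{cases}
\]
Let $(s',N')$ and $(s'',N'')$ be the solutions of \eqref{eq:main} with these cycle lengths and the same $R$. The proof consists of three lemmas: $L'$ delays the network by $h$, $L''$ has the same effect near the origin, and $L''$ has almost the law of $L$. All the bounds are uniform in $t_*>n$.

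\begin{lemma}\label{lem:delay}
$\E\,|N'_0(t_*+h)-N_0(t_*)|\le C\gep^{1/4}$.
\end{lemma}

\begin{proof}
Set $t_{x,0}=0$ and $\eta_{x,0}=\eta(0)=0$. Let $k_x(t)=\max\{k\ge0:\ t_{x,k}\le t\}$ be the cycle in progress, let $\eta_x(t):=\eta_{x,k_x(t)}$, and define
\[
\hat s_x(t):=-R_x+\int_0^t(1+\eta_x(u))\,a_x(u)\dd u .
\]
Write $T'$ and $\bar S'$ for the objects built from $L'$. If $s_x(t)=T_{x,k}-y$ with $k=k_x(t)$, then $\hat s_x(t)=T'_{x,k}-(1+\eta_{x,k})y$. Therefore
\begin{equation}\label{eq:shift}
N(t)=\bar S'\big(\hat s(t)+r(t)\big)-b,\qquad r_x(t):=\eta_x(t)\,y\,\ind_{\{y<1\}}\in[0,\eta_x(t)].
\end{equation}
As $\eta$ is nondecreasing on $[0,t_*-3]$, we have $r_x\le\eta$ on this interval. So
\begin{equation}\label{eq:r2}
\int_0^{t_*+1}r_x^2\dd t\le h\gep+4\gep^2 .
\end{equation}

Next we show that $e_x:=(\eta_x-\eta)a_x$ satisfies
\begin{equation}\label{eq:e}
\E\int_0^\infty|e_0|\dd t\le C\gep .
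\end{equation}
We bound $|\eta_0(t)-\eta(t)|$ by the variation of $\eta$ since the start of the current cycle. Fubini's theorem then gives
\[
\int_0^\infty|e_0|\dd t\le\int\big(T_{0,k_0(u)}-s_0(u)\big)\,|\mathrm d\eta|(u).
\]
The total variation of $\eta$ is at most $2\gep$, so it suffices to bound the mean of the integrand. The integrand is at most $R_0+1$, plus the remaining duration of the silence if the unit is silent in a cycle $k\ge1$. For fixed $k$, let $T_{0,k-1}+y_k$ be the value that $s_0(u)$ would take if $\xi_{0,k}$ were infinite. Then $y_k$ is independent of $\xi_{0,k}$. At time $u$ the unit is in its $k$-th silence exactly when $0\le y_k<\xi_{0,k}$, and the remaining duration is then $\xi_{0,k}-y_k$. By \eqref{eq:resid}, its expectation over this event is at most $C$ times the probability of the event. These events are disjoint, so \eqref{eq:e} follows.

We now use the time variable $t'=t+\int_0^t\eta$, which equals $t+h$ for $t\ge t_*$. By \eqref{eq:shift},
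\[
\frac{\dd\hat s}{\dd t'}=1+K\Delta\big(\bar S'(\hat s+r)-b\big)+\frac e{1+\eta}.
\]
Let $z$ solve the same equation without the last term, with $z(0)=-R$. All the fields are jointly stationary, so $\E|\hat s_0-z_0|\le C\gep$ at all times, by \eqref{eq:L1} and \eqref{eq:e}.

To compare $z$ with $s'$, put $w=z-s'$, $W=\bar S'(z+r)-\bar S'(s')$ and $v=\int_0^{t'}W$. Then $w=K\Delta v$ and $W^2\le(w+r)W$. Moreover
\[
\int_0^{t'}\E[w_0W_0]=\frac K2\,\E[v_0\Delta v_0]\le0 .
\]
Hence $\int\E W_0^2\le\int\E[r_0W_0]$. The Cauchy--Schwarz inequality and \eqref{eq:r2} give $\int_0^{t_*+h+1}\E W_0^2\dd t'\le C\gep$. Combining the two comparisons with \eqref{eq:shift}, we obtain
\[
\int_0^1\E\,|N_0(t_*+u)-N'_0(t_*+h+u)|\dd u\le C\gep^{1/2}.
\]
The integrand is $2$-Lipschitz in $u$, because both networks have mean speed one. The claim follows.
\end{proof}

\begin{lemma}\label{lem:loc}
For every $x$ we have $\E\,|N''_x(t_*+h)-N'_x(t_*+h)|\le C_x\gep$.
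\end{lemma}

\begin{proof}
We pass from $L''$ to $L'$ by lengthening one cycle at a time; the limit is justified by the continuity of the solution in the cycle lengths. All the intermediate families dominate $L$. So, by Lemma~\ref{lem:one}, in each of them the cycle $(y,k)$ starts no earlier than $t_{y,k}$.

Consider the cycles with $t_*-t_{y,k}\in[j,j+1)$, where $j\ge3$. Only those with $|y|>\ell(j)$ are lengthened, each by at most $\gep L_{y,k}$. Cycles have length at least one, so by \eqref{eq:apriori}
\begin{equation}\label{eq:count}
\E\,\#\{k:\ t_*-t_{y,k}\in[j,j+1)\}\le2 .
\end{equation}
Also, $L_{y,k}$ is independent of $t_{y,k}$. Using \eqref{eq:speed} with $\beta_j=\sqrt{(\log j)/j}$, we bound the expectation in the statement by
\[
2\tau\gep\sum_{j\ge3}\ \sum_{|y|>\ell(j)}e^{-\beta_j|x-y|+2K\beta_j^2(j+1+h)}
\le C_x\gep\sum_{j\ge3}j^{2K}e^{-\beta_j\ell(j)/2}\beta_j^{-d}.
\]
Here $e^{-\beta_j\ell(j)/2}=j^{-2K-3}$ and $\beta_j^{-d}\le j$, so the series converges.
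\end{proof}

\begin{lemma}\label{lem:tv}
The total variation distance between the laws of $(R,L'')$ and $(R,L)$ is at most $C\gep^{1/3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori} there is a finite deterministic set $I$ of indices outside which $L''=L$. We condition on $R$ and on the lengths outside $I$. Let $i_1,i_2,\dots$ be the elements of $I$ in the order of their starting times, with ties broken lexicographically.

The solution does not depend on the length of a cycle until that cycle has started. So $i_j$ and its starting time are functions of $L_{i_1},\dots,L_{i_{j-1}}$. Thus the $L_{i_j}$ are IID, and $L''_{i_j}=(1+\eta_j)L_{i_j}$, where $\eta_j$ is a function of the same variables. Inverting this relation step by step, we see that $i_j$ and $\eta_j$ are also functions of $L''_{i_1},\dots,L''_{i_{j-1}}$. Given these, $L''_{i_j}$ has density $p_{\eta_j}$.

Extend the rule that selects $i_j$ to arbitrary sequences, choosing an unused index whenever the rule is undefined. The rule reconstructs $L''$ from the sequence $(L''_{i_j})_j$. Applied to an IID sequence with density $p_0$, it produces an IID family indexed by $I$. It is therefore enough to compare the laws of these two sequences. By \eqref{eq:count}, and since $d\le2$,
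\[
\E\sum_j\eta_j^2\le C\sum_{j=3}^n\ell(j+1)^d\,\frac{\gep^2}{(j\log j)^2}\le C\gep^2\sum_{j=3}^n\frac1{j\log j}\le C\gep .
\]
We conclude by \eqref{eq:hell} and Lemma~\ref{lem:hell} with $\delta=\gep^{2/3}$, averaging over the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
By Lemma~\ref{lem:tv} we may replace $N(t_*+h)$ by $N''(t_*+h)$ in $\E F(\,\cdot\,,b)$. By Lemmas~\ref{lem:loc} and~\ref{lem:delay} we may then replace it by $N'(t_*+h)$, and finally by $N(t_*)$. So, for every $t_*>n$,
\[
|\E F(N(t_*+h),b)-\E F(N(t_*),b)|\le C_F\,\gep^{1/4},
\]
and $\gep\to0$ as $n\to\infty$.
\end{proof}

\appendix

\section{On two Hellinger estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
From any point of $[V_-,V_F]$, the threshold is hit within time one with probability bounded below. Hence $\bar F(u,v):=\P_v(\text{hitting time}>u)\le Ce^{-cu}$, and \eqref{eq:resid} follows from the Markov property.

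Extend $\bar F$ by $1$ to $u\le0$. It solves $\partial_u\bar F=\frac{\sigma^2}2\partial_v^2\bar F+f\partial_v\bar F$ on $\R\times(V_-,V_F)$. By interior parabolic estimates, $p(u):=p_0(u)=-\partial_u\bar F(u-1,V_R)$ is smooth on $\R$, and
\[
\sup_{|u'-u|\le1}\big(p(u')+|p''(u')|\big)\le A(u):=Ce^{-c|u|}.
\]
Taylor's formula gives $0\le p(u)\pm\delta p'(u)+A(u)\delta^2/2$ for $\delta\le1$. With $\delta=\sqrt{p(u)/A(u)}$ we get $|p'|\le\frac32\sqrt{Ap}$. So $\sqrt p$ is Lipschitz, and it decays exponentially together with its derivative. It follows that
\[
\eta\mapsto\sqrt{p_\eta}=(1+\eta)^{-1/2}\sqrt{p(\cdot/(1+\eta))}
\]
is Lipschitz from $[0,1]$ to $L^2(\R)$. This is \eqref{eq:hell}, because $1-\int\sqrt{p_\eta p_0}=\frac12\|\sqrt{p_\eta}-\sqrt{p_0}\|_{L^2}^2$.
\end{proof}

The last lemma is a simple form of the bounds in \cite[Ch.~V]{JS}.

\begin{lemma}\label{lem:hell}
Let $P$ be the law of a finite IID sequence with density $p$. Let $P'$ be the law of a sequence of the same length, whose $j$-th term has conditional density $p^{j}$ given the previous ones. Put $H_j:=1-\int\sqrt{p^{j}p}$. Then for every $\delta\in(0,1)$
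\[
\|P'-P\|_{\mathrm{TV}}\le\frac1\delta\,E'\sum_jH_j+\sqrt{2\delta}.
\]
\end{lemma}

\begin{proof}
Replace $p^{j}$ by $p$ from the first index $j$ at which $H_1+\dots+H_j>\delta$. The new law $P''$ is within $P'(\sum_jH_j>\delta)$ of $P'$, and its own variables $H_j$ satisfy $\prod_j(1-H_j)\ge1-\delta$. Under $P''$ the product $\prod_j(1-H_j)^{-1}\sqrt{p/p^{j}}$, evaluated along the sequence, has mean one. So $\int\sqrt{\dd P\dd P''}\ge1-\delta$, which implies $\|P''-P\|_{\mathrm{TV}}\le\sqrt{2\delta}$.
\end{proof}

\end{document}
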